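\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,esint,enumerate}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{{\bf u}}
\newcommand{\bff}{{\bf f}}
\newcommand{\be}{{\bf e}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Higher order systems with stiff inclusions]{Sharp dependence on contrast and distance for higher order elliptic systems with nearly touching inclusions}
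\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study divergence form elliptic systems of order $2m$ in a $d$-dimensional medium with two inclusions of stiffness $k$ at distance $\ep$. For all $m$ and $d$, we find the optimal bound for $D^m\bu$ that is uniform in $\ep$, and the optimal bound that is uniform in $k$. Up to explicit logarithms, they are $k^{\kappa}$ and $\ep^{-\min\{m,\lceil d/2\rceil/2\}}$, where $\kappa-1$ is a partial sum of $1+\frac13+\frac15+\cdots$. When $d\le4$, which includes Kirchhoff--Love plates, the smaller of the two is the exact rate for all large $k$ and small $\ep$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the elliptic system of order $2m$
\begin{equation}\label{sys}
(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\big(aA^{\alpha\beta}D^\beta\bu\big)=\bff\quad\text{in }\Omega,\qquad \bu\in H^m_0(\Omega;\bR^n),
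\end{equation}
in a bounded domain $\Omega\subset\bR^d$, $d\ge2$, which contains two inclusions $D_\pm$. Here $a=k\ge2$ in $D_+\cup D_-$ and $a=1$ elsewhere. The real tensor $A=(A^{\alpha\beta})$ takes constant values $A_+$, $A_-$, $A_0$ in $D_+$, $D_-$, and the rest of $\Omega$. It need not be symmetric, and for some $\nu>0$,
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\nu|\xi|^2\quad\text{for all }\xi=(\xi_\alpha)_{|\alpha|=m},\qquad |A|\le\nu^{-1}.
\end{equation}
The inclusions are $D_+=D_+^0+\ep e_d$ and $D_-=D_-^0$, where $D^0_\pm\Subset\Omega$ are smooth domains whose closures meet only at the origin. Near that point, with $x=(x',x_d)$, they lie above and below the graphs of functions $h^0_\pm(x')$ such that
$$h^0_\pm(0)=0,\qquad Dh^0_\pm(0)=0,\qquad D^2(h^0_+-h^0_-)(0)>0.$$

For fixed $k$, the theorem of Dong, Li, and Xu \cite{dlx} shows that $D^m\bu$ stays bounded as $\ep\to0$. Our aim is to determine how this bound deteriorates as $k\to\infty$. The case $m=d=2$ describes the bending of a plate with stiff inclusions, where $D^2\bu$ determines the bending moments in the matrix.

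For $m=1$ the problem has a long history; see the surveys \cite{kang,dy}. After the computations in \cite{basl}, gradient bounds independent of $\ep$ were proved by Li and Vogelius \cite{lv} for equations and by Li and Nirenberg \cite{ln} for systems. Li and Vogelius \cite[p.~94]{lv} asked how the constant depends on the ellipticity. For $k=\infty$, Bao, Li, and Yin \cite{bly} found the rates $\ep^{-1/2}$, $|\ep\log\ep|^{-1}$, and $\ep^{-1}$ in dimensions $2$, $3$, and $d\ge4$. See \cite{bll1,bll2} for the Lam\'e system. For finite $k$, sharp bounds are known for two conducting disks \cite{akl,aklll,dl}. Recently Gong and Li \cite{gl} obtained them for two conducting spheres in $\bR^3$, and Li and Zhang \cite{lz} proved a corresponding upper bound for two elastic disks. These results for finite $k$ use the special shape of the inclusions. For $m\ge2$ we are not aware of a sharp rate in either parameter.

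To state the results, let $\cC_r(y')=B'_r(y')\times(-r,r)$ and $\cC_r=\cC_r(0)$. Fix $\rho>0$ with $\cC_\rho\subset\Omega$, and define
$$\cM(k,\ep)=\sup\big\{\|D^m\bu\|_{L_\infty(\cC_{\rho/2})}:\ \|\bff\|_{H^{-m}(\Omega)}\le1,\ \bff=0\text{ in }\cC_\rho\big\}.$$
Nonzero Dirichlet data can be absorbed into $\bff$. Set
$$j_*=\min\Big\{m-1,\Big\lfloor\frac{d-3}4\Big\rfloor\Big\},\qquad \kappa=1+\sum_{j=0}^{j_*}\frac1{2j+1},$$
where the sum is empty if $d=2$, and
$$K(k)=\begin{cases}k^\kappa/\log k,& d=4j_*+3,\\ k^\kappa,&\text{otherwise},\end{cases}\qquad
\Lambda(\ep)=\begin{cases}\ep^{-d/4},& d<4m\text{ even},\\ \ep^{-(d+1)/4}/|\log\ep|,& d<4m\text{ odd},\\ \ep^{-m},& d\ge4m.\end{cases}$$

\begin{theorem}\label{thm1}
Let $m\ge1$ and $d\ge2$. There are constants $N,\ep_0>0$, depending only on $n,d,m,\nu,\rho,\Omega$, and $D^0_\pm$, such that for all $k\ge2$ and $0<\ep\le\ep_0$,
$$\cM(k,\ep)\le N\min\{K(k),\Lambda(\ep)\}.$$
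\end{theorem}

The second theorem says that both rates are optimal for all $m$ and $d$.

\begin{theorem}\label{thm2}
Let $\rho$ be sufficiently small. There is $c>0$ such that the following hold for all large $k$ and small $\ep$.
\begin{enumerate}[(i)]
\item If $k\ge\ep^{1/2-m}$, then $\cM(k,\ep)\ge c\Lambda(\ep)$.
\item If $d\le4$ or $m=1$, then $\cM(k,\ep)\ge c\min\{K(k),\Lambda(\ep)\}$.
\item If $\ep\le k^{-2}$ and $d\le6$, then $\cM(k,\ep)\ge cK(k)$. If $d\ge7$, the same is true for two balls and a suitable scalar equation with symmetric coefficients.
\end{enumerate}
\end{theorem}

For fourth order systems, for instance, the rates are as follows.
$$\begin{array}{c|ccccccc}
d&2&3&4&5&6&7&\ge8\\ \hline
K&k&\frac{k^2}{\log k}&k^2&k^2&k^2&\frac{k^{7/3}}{\log k}&k^{7/3}\\[3pt]
\Lambda&\ep^{-1/2}&\frac{\ep^{-1}}{|\log\ep|}&\ep^{-1}&\frac{\ep^{-3/2}}{|\log\ep|}&\ep^{-3/2}&\frac{\ep^{-2}}{|\log\ep|}&\ep^{-2}
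\end{array}$$

\begin{remark}
The rate $\Lambda(\ep)$ is also the exact rate for rigid inclusions, on which $\bu$ is a polynomial of degree less than $m$. Indeed, the solutions converge in $H^m$ to the rigid one as $k\to\infty$, and the proof of (i) bounds an integral of $D^m\bu$ from below for a load independent of $k$. For $m\ge2$ and $d\ge5$, we do not claim that the minimum in Theorem \ref{thm1} is attained in the intermediate range $\ep^{-1/2}<k<\ep^{1/2-m}$.
\end{remark}

The exponent $\kappa$ has the following origin. The gap acts on the inclusions as $m$ springs, one for the jump of each of $\bu,D_d\bu,\dots,D_d^{m-1}\bu$. The $i$th spring dominates the stiffness of the inclusions within the distance
$$R_i=k^{-1/(2m-2i-1)}$$
of the contact point. Closing the $i$th jump on this disk bends the inclusions and creates a jump of the next derivative, which is larger by the factor $R_i^{-1}$. The factors multiply, and the dimension decides at which $i$ this cascade starts. Nothing of this kind occurs for $m=1$.

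The proof follows the solution through the $m+1$ ranges of scales separated by the $R_i$. In each range we compare it with a flat problem in which only some of the derivatives are continuous across the interface. We use Campanato's iteration \cite{c}, compactness in the manner of \cite{al}, and hole filling \cite{w}. The splitting into rigid modes, and their lifting across the gap, go back to \cite{bly,bll1}. A logarithm is gained in \cite{gl} by testing against a minimizer, and Step 2 of Proposition \ref{crit} is in the same spirit.

\section{Auxiliary estimates}

We write $X\lesssim Y$ for $X\le NY$, with $N$ independent of $k$, $\ep$, $\bff$, and all radii, and $X\approx Y$ for a two-sided bound. The constants of this section, and those denoted by $N_0$ later, do not depend on $\rho$ either. The small exponent $\vt\in(0,1/4]$ may decrease from line to line. Sums over radii are dyadic. For $U\subset\Omega$, put
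$$\la\phi,\chi\ra_U=\int_UaAD^m\phi\cdot D^m\chi,\qquad\|\phi\|_U^2=\int_Ua|D^m\phi|^2,\qquad\|\phi\|_r=\|\phi\|_{\cC_r},$$
and omit $U$ when $U=\Omega$. We normalize $\bff$ so that $\|\bu\|\lesssim1$. We may assume that $k$ exceeds any constant $k_0$ depending on the geometry and $\rho$, since otherwise $(k,A_\pm)$ can be replaced by $(k_0,kA_\pm/k_0)$.

After a dilation, $\cC_2\Subset\Omega$, and in $\cC_2$ the inclusions are $\{x_d>h_+\}$ and $\{x_d<h_-\}$. With $\delta=h_+-h_-$ and $\mu=(\ep+|x'|^2)^{1/2}$, we have
$$\delta\approx\mu^2,\qquad|h_\pm|\lesssim\mu^2,\qquad|Dh_\pm|\lesssim\mu,\qquad|h_\pm|\le\mu/100.$$
Away from the origin $D^m\bu$ is bounded by Lemma \ref{loc}(b), so we may take $\rho\le1/2$. Let $G=\{h_-<x_d<h_+\}$ and $\cA_r=\cC_r\setminus\cC_{r/4}$. We denote by $\zeta_r$ a standard cut-off supported in $\cC_r$ and equal to one on $\cC_{r/2}$.

Choose $\psi\in C_0^\infty(\Omega)$ equal to $1$ on $D_+$ and $0$ on $D_-$, with derivatives bounded uniformly outside $\cC_1$, which in $G$ is a fixed smooth function of $(x_d-h_-)/\delta$. For $|\alpha|<m$, set
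$$\sigma_\alpha=|\alpha'|+2\alpha_d-2m+\frac{d+1}2.$$
In $G$, the function $\psi x^\alpha$ has the form
\begin{equation}\label{form}
V=\delta^{\alpha_d}(x')^{\alpha'}\Phi(h_-/\delta,x_d/\delta),\qquad\Phi\text{ smooth}.
\end{equation}
Every such function satisfies
\begin{equation}\label{symb}
|D_{x'}^lD_d^{m-l}V|\lesssim\mu^{\sigma_\alpha-(d+1)/2+l},\qquad0\le l\le m.
\end{equation}
We call $x^\alpha$ \emph{stiff}, \emph{critical}, or \emph{soft} if $\sigma_\alpha$ is negative, zero, or positive. Critical monomials exist exactly when $d$ is odd and $d<4m$.

For $Q=\sum_{|\alpha|<m}c_\alpha x^\alpha$ with $c_\alpha\in\bR^n$, we use two norms:
$$|Q|_r=\sum|c_\alpha|r^{\sigma_\alpha},\qquad[Q]_r=\frac1{\omega(r)}\sum|c_\alpha|r^{|\alpha|},\qquad\omega(r)=k^{-1/2}r^{m-d/2}.$$
The first measures the cost of carrying the jump $Q$ in the gap. By \eqref{symb}, for $r\ge\sqrt\ep$,
\begin{equation}\label{cost}
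\|\psi Q\|_{\cA_r}\lesssim|Q|_r,\qquad\text{and}\quad\|\psi Q\|_r\lesssim|Q|_r\ \text{ if $Q$ is soft}.
\end{equation}
The second measures the cost of removing it by deforming the inclusions. They are related by
$$|x^\alpha|_r=t_{\alpha_d}(r)[x^\alpha]_r,\qquad t_i(r)=k^{-1/2}r^{i-m+1/2}=(R_i/r)^{m-i-1/2}.$$

Let $P^\pm_r\phi$ be the polynomial of degree less than $m$ whose derivatives of order less than $m$ have the same means as those of $\phi$ on $B_{r/8}(y',\pm3r/4)$. Unless stated otherwise, $y'=0$. Write
$$Q_r\phi=P_r^+\phi-P_r^-\phi=\sum_\alpha c_\alpha(\phi;r)x^\alpha=\sum_lq_l(x')x_d^l,\qquad c_\alpha(r)=c_\alpha(\bu;r).$$
The \emph{jumps} $J_l\phi$, $0\le l<m$, are defined by
\begin{equation}\label{J}
\sum_lJ_l\phi(x')\,y^l=\int_{h_-}^{h_+}\frac{(y-s)^{m-1}}{(m-1)!}D_d^m\phi(x',s)\,ds.
\end{equation}
This is the difference of the Taylor polynomials of $\phi(x',\cdot)$ at $h_+$ and $h_-$.

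\begin{lemma}\label{poin}
Let $U=\cC_r(y')\subset\cC_1$ with $|h_\pm|\le r/8$ on $B_r'(y')$, or let $U=\cA_r$ with $y'=0$ and $\sqrt\ep\le r\le1$. Let $U'$ be the projection of $G\cap U$, and set $\bar\delta=\delta(y')+r^2$, $g=\|\phi\|_{U\cap G}$, and $e=\|\phi\|_{U\setminus G}$. Then for $l<m$,
\begin{gather}
\|J_l\phi\|_{L_2(U')}\lesssim\bar\delta^{m-l-1/2}g,\qquad\|J_l\phi-q_l\|_{L_2(U')}\lesssim k^{-1/2}r^{m-l-1/2}e,\label{jump}\\
\sup_{0\le s\le1}\|D^l(\phi-P_r^-\phi)(\cdot,h_-+s\delta)\|_{L_2(U')}\lesssim r^{m-l-1/2}\|\phi\|_U.\label{trace}
\end{gather}
If $y'=0$ and $\sqrt\ep\le r\le r'\le1$, then
\begin{gather}
|q_lx_d^l|_r\lesssim g+t_l(r)e,\label{spring}\\
|c_\alpha(\phi;r)-c_\alpha(\phi;r')|\lesssim\sum_{r\le s\le r'}\omega(s)s^{-|\alpha|}\|\phi\|_{\cA_s},\qquad\omega(s)s^{-|\alpha|}=t_{\alpha_d}(s)s^{-\sigma_\alpha}.\label{incr}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{jump} is the Cauchy--Schwarz inequality in \eqref{J}. The sets $U\cap D_\pm$ and $U\cap\{x_d<h_+\}$ are connected and uniformly Lipschitz at scale $r$. The Poincar\'e and trace inequalities in these sets give \eqref{trace} and \eqref{incr}. They also give the second bound in \eqref{jump}, since
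$$|J_l\phi-q_l|\lesssim\sum_\pm\sum_{l\le l'<m}r^{l'-l}|D_d^{l'}(\phi-P_r^\pm\phi)(x',h_\pm)|.$$
Finally, \eqref{spring} follows from \eqref{jump}, because $\|q_l\|_{L_2(U')}\approx r^{2m-2l-1}|q_lx_d^l|_r$.
\end{proof}

Set $R_{-1}=1$, $r_i=\max\{R_i,\sqrt\ep\}$, and
$$R=r_{m-1}=\max\{1/k,\sqrt\ep\},\qquad\lambda=|\log R|.$$
Note that $|\log r_i|\approx\lambda$ for $0\le i<m$. For these $i$, \emph{range $i$} is the interval $r_i\le r\le R_{i-1}$, and there we put
$$\tau=\tau(r)=r_i/r+r/R_{i-1}.$$
In range $i$ we have $r\le\tau$, $t_l\le\tau^{1/2}$ for $l\ge i$, and $1/t_l\le\tau^{1/2}$ for $l<i$. The sum of any positive power of $\tau$ over a range is bounded.

The monomials with $\alpha_d\ge i$ are called \emph{free} and the others \emph{locked}. The stiff, critical, and soft free monomials span spaces $\cQ_i^-$, $\cQ_i^0$, and $\cQ_i^+$. Let $Q_r^\pm\phi$ be the components of $Q_r\phi$ in $\cQ_i^\pm$. By \eqref{spring}, for $U=\cC_r$ or $\cA_r$,
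\begin{equation}\label{split}
[\text{locked part of }Q_r\phi]_r+|\text{free part of }Q_r\phi|_r\lesssim\|\phi\|_U.
\end{equation}
For the stiff part more is true:
\begin{equation}\label{stiff}
|Q_r^-\phi|_r\lesssim\tau^{1/4}\|\phi\|_r.
\end{equation}
To see this, apply \eqref{split} at the radius $s=\sqrt{rr_i}$ and \eqref{incr} between $s$ and $r$. As $\sigma_\alpha\le-1/2$, the two contributions are bounded by $(s/r)^{1/2}\|\phi\|_r$ and $t_i(s)\|\phi\|_r$.

We also need a \emph{range $m$}. It consists of the cylinders $\cC_r(y')$, with any center, for which $\tau:=k\bar\delta/r$ is small. In this range all monomials are locked, $\cQ_m^\pm=\cQ_m^0=\{0\}$, and all cylinders and norms are centered at $y'$.

In range $i$, define the test functions and the residual of $w\in H^m(\cC_r)$ by
$$\cT_r=\{\phi_0+\psi S:\phi_0\in H^m_0(\cC_{r/2}),\ S\in\cQ_i^-\},\qquad\cR_r(w)=\sup_{\phi\in\cT_r}\frac{|\la w,\phi\ra_{\cC_r}|}{\|\phi\|_r}.$$
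For $\phi=\phi_0+\psi S$ we have $Q_r\phi=S$. The force transmitted through $\cC_r$ is
$$F_r(S)=\la\bu,\psi S\ra_{\cC_r},\qquad\cF(r)=\sup\{|F_r(S)|:S\in\cQ_i^-,\ |S|_r\le1\}.$$
By \eqref{stiff}, $\cR_r(\bu)\lesssim\tau^{1/4}\cF(r)$ for $r\le\rho$.

The next lemma replaces $\psi Q$ by an approximate solution.

\begin{lemma}\label{lift}
Let $i<m$. There is a linear map $\cL:\cQ_i^+\to H^m(\cC_1)$ such that for $r$ in range $i$,
$$Q_r\cL Q=Q,\qquad\|\cL Q\|_r\lesssim|Q|_r,\qquad\cR_r(\cL Q)\lesssim\tau^\vt|Q|_r.$$
Moreover, if $\sigma_\beta=-\sigma_\alpha=1/2$, $\beta_d\ge i$, $r_i\le s\le r$, and $\be,\be'$ are unit vectors, then
\begin{equation}\label{par}
|\la\cL(\be x^\beta),\psi\be'x^\alpha\ra_{\cC_r\setminus\cC_s}|\lesssim r.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\sum_{l\ge i}q_lx_d^l$. For each $x'$, choose a polynomial $\pi(x',s)$ in $s$, of degree at most $m-1-i$, such that
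\begin{equation}\label{mom}
\int_{h_-}^{h_+}\frac{(y-s)^{m-1}}{(m-1)!}\pi(x',s)\,ds=\sum_{l\ge i}q_l(x')y^l+\sum_{l<i}p_l(x')y^l
\end{equation}
for some $p_l$. This prescribes the first $m-i$ moments of $\pi$, so $\pi$ exists and is unique. Take a smooth function $\eta$ equal to one on $(-\infty,1/16]$ and zero on $[1/8,\infty)$. Define $V=\cL Q$ to be zero in $D_-$, and
$$V=\int_{h_-}^{x_d}\frac{(x_d-s)^{m-1}}{(m-1)!}\pi\,ds\ \text{ in }G,\qquad V=Q+\eta(x_d/\mu)\sum_{l<i}p_lx_d^l\ \text{ in }D_+.$$
Then $V\in H^m(\cC_1)$ and $Q_rV=Q$.

By linearity, let $Q=\be x^\beta$. The substitution $s=\delta\hat s$ shows that $V$ has the form \eqref{form} in $G$, with $\beta$ in place of $\alpha$, and that $|D^{l'}p_l|\lesssim\mu^{|\beta|+\beta_d-2l-l'}$. Hence $\|V\|_{G\cap\cC_r}\lesssim|Q|_r$. If $i=0$, then $D^mV=0$ in $D_+$. If $i\ge1$, then
$$\|V\|^2_{D_+\cap\cC_r}\lesssim k\int_{B_r'}\mu^{2(|\beta|+\beta_d-i+1-m)+1}\,dx'\lesssim t_{i-1}(r)^{-2}|Q|_r^2\le\tau|Q|_r^2.$$

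To estimate the residual, we may assume that $\tau$ is small. Let $\phi\in\cT_r$ with $\|\phi\|_r=1$, and let $\tau\le\theta<1/8$. Choose a cut-off $\chi(x')$ supported in $\{\theta r<|x'|<(1-\theta)r\}$ and equal to one on $\{2\theta r<|x'|<(1-2\theta)r\}$. Write $\bar\alpha=me_d$. By the last estimate and \eqref{symb},
$$\la V,\phi\ra_{\cC_r}=\sum_{|\alpha|=m}\int_G\chi A_0^{\alpha\bar\alpha}\pi\cdot D^\alpha\phi+O\big((\tau^{1/2}+\theta^{1/2})|Q|_r\big).$$
On the support of $\chi$, we have $|\pi|+r|D_{x'}(\chi\pi)|\lesssim\theta^{-N}r^{-(d+1)/2}|Q|_r$.

If $\alpha\ne\bar\alpha$, replace $\phi$ by $\phi-P_r^-\phi$ and integrate by parts once in $x'$. The boundary terms carry a factor $|Dh_\pm|\lesssim r$, and the gap has thickness $O(r^2)$. By \eqref{trace}, the integral is $O(\theta^{-N}r^{1/2}|Q|_r)$.

If $\alpha=\bar\alpha$, the bound on the degree of $\pi$ gives
\begin{equation}\label{pair}
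\int_{h_-}^{h_+}A_0^{\bar\alpha\bar\alpha}\pi\cdot D_d^m\phi\,dx_d=\sum_{l\ge i}\pi_l\cdot J_l\phi,\qquad|\pi_l|\lesssim\delta^{l+1-m}\max_{[h_-,h_+]}|\pi|.
\end{equation}
By \eqref{jump} and \eqref{stiff}, $\|J_l\phi\|_{L_2(B'_r)}\lesssim r^{2m-2l-1}\tau^{1/4}$ for $l\ge i$. So this term is $O(\theta^{-N}\tau^{1/4}|Q|_r)$. Taking $\theta$ to be a small power of $\tau$ proves the bound on $\cR_r(V)$.

In \eqref{par} only the gap contributes. By \eqref{symb}, the terms containing an $x'$-derivative add up to $O(r)$. After integration in $x_d$, the remaining term has the form
$$\delta^{\alpha_d+\beta_d-2m+1}(x')^{\alpha'+\beta'}\Phi_1(h_-/\delta)=O(\mu^{1-d}),\qquad\Phi_1\text{ smooth}.$$
Since $\sigma_\beta-\sigma_\alpha=1$, the integer $|\alpha'+\beta'|$ is odd. Since $h_\pm(-x')-h_\pm(x')=O(|x'|^3)$, the even part of this term is $O(\mu^{2-d})$. Its integral over the annulus is therefore $O(r)$.
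\end{proof}

Call a pair $v=(v_+,v_-)$ of $H^m$ functions on the two sides of $\{x_d=0\}$ \emph{$i$-admissible} if its jumps $[D_d^lv]$ vanish for $l<i$. It is an \emph{$i$-solution} in a cylinder if, in addition,
$$B(v,\chi):=\sum_\pm\int_{\pm x_d>0}A_\pm D^mv_\pm\cdot D^m\chi_\pm=0$$
for all $i$-admissible $\chi$ with compact support in that cylinder.

\begin{lemma}\label{comp}
Let $0\le i\le m$ and $\cQ_i^0=\{0\}$. Consider a sequence of data $(k,\ep,y',r,w)$ in range $i$ with
$$\tau\to0,\qquad\|w\|_r\lesssim1,\qquad Q_r^+w=0,\qquad\cR_r(w)\to0.$$
Put $S=Q_r^-w$ and $z=w-P_r^-w-\psi S$. Along a subsequence, the restrictions of $z$ to $D_\pm$, rescaled to $\cC_1$ and divided by $\omega(r)$, converge weakly in $H^m$ to an $i$-solution $v$ in $\cC_{1/2}$. For each $\theta\le1/8$,
\begin{equation}\label{encon}
\limsup\|w\|_{\theta r}\lesssim\|D^mv\|_{L_2(\cC_{2\theta})}.
\end{equation}
\end{lemma}

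\begin{proof}
In $D_+$, the function $z$ is the sum of $w-P_r^+w$ and the locked part of $Q_rw$. By \eqref{split}, or \eqref{jump} when $i=m$, the rescaled restrictions are bounded in $H^m$. We extend them to $\cC_1$ and pass to weak limits. The rescaled interfaces tend to $\{x_d=0\}$ in $C^1$. For $l<i$ we have $J_lz=J_lw$, and by \eqref{jump} the rescaled $J_lw$ is $O(\tau^{1/2})$ in $L_2$. Thus $v$ is $i$-admissible.

It suffices to test $v$ with pairs such that $\chi_+-\chi_-=x_d^i\chi_0$ and $\chi_-,\chi_0\in C_0^\infty(\cC_{1/2})$, since these are dense. We use the same letters for the functions rescaled to $\cC_r$ and multiplied by $\omega(r)$.

If $i=m$, take $\phi=\chi_-+\psi x_d^m\chi_0$. Its norm in the gap tends to zero, because $|x_d|\lesssim\delta$ there. Hence $B(v,\chi)=0$.

If $i<m$, write $x_d^i\chi_0=T^++T^-+\Xi$, where $T^++T^-$ is the Taylor polynomial of degree $m-1$ at the origin and $T^\pm\in\cQ_i^\pm$. For a small fixed $\theta$, take
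$$\phi=\chi_-+\psi T^++\psi(1-\zeta_{\theta r})\Xi.$$
Outside $\cC_{r/2}$ this equals $-\psi T^-$, so $\phi\in\cT_r$. We have $[T^+]_r\lesssim1$, and $\Xi$ is divisible by $x_d^i$. Thus the norm of $\phi$ in the gap is at most $N(\theta)\tau^{1/2}$. In $D_+$, $D^m\phi=D^m\chi_+-D^m(\zeta_{\theta r}\Xi)$, and the last term has norm $O(\theta^{d/2})$, as $\Xi$ vanishes to order $m$ at the origin. Passing to the limit and then letting $\theta\to0$ gives $B(v,\chi)=0$.

To prove \eqref{encon}, take $\phi=\zeta z+\psi S\in\cT_r$ with $\zeta=\zeta_{2\theta r}$. Then
$$D^m\phi=\zeta D^mw+(1-\zeta)D^m(\psi S)+[D^m,\zeta]z.$$
By \eqref{stiff} and \eqref{trace}, the norm of the second term tends to zero, and so does the norm of the third term in the gap. In the inclusions the rescaled commutator converges strongly. Since $\la w,\phi\ra_{\cC_r}\to0$ and $B(v,\zeta_{2\theta}v)=0$,
$$\int\zeta aAD^mw\cdot D^mw\to-\sum_\pm\int A_\pm D^mv\cdot[D^m,\zeta_{2\theta}]v=\sum_\pm\int\zeta_{2\theta}A_\pm D^mv\cdot D^mv.$$
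Now \eqref{ell} gives \eqref{encon}.
\end{proof}

We can now estimate the remainder
$$X(r)=\|\bu-\cL Q_r^+\bu\|_r.$$
By \eqref{split} and Lemma \ref{lift}, $\|\bu\|_r\approx X(r)+|Q_r^+\bu|_r$.

\begin{lemma}\label{step}
Let $i<m$ and $\cQ_i^0=\{0\}$. There are $0<\tau_0<\theta<1/8$ such that, if $r\le\rho$ is in range $i$ and $\tau\le\tau_0$, then
\begin{gather}
X(\theta r)\le\theta^{d/2-1/4}X(r)+N\tau^\vt\big(|Q_r^+\bu|_r+\cF(r)\big),\label{X}\\
[Q_{\theta r}^+\bu-Q_r^+\bu]_r\le NX(r).\label{Qstep}
\end{gather}
\end{lemma}

\begin{proof}
There is $N_1$ such that for each $\theta\le1/8$ and all sufficiently small $\tau$,
\begin{equation}\label{dec}
\|w\|_{\theta r}\le N_1\theta^{d/2}\|w\|_r+N(\theta)\cR_r(w)\qquad\text{whenever }Q_r^+w=0.
\end{equation}
Otherwise there is a sequence of counterexamples with $\|w\|_r=1$, $\tau\to0$, and $\cR_r(w)\to0$. This contradicts \eqref{encon}, since $D^mv$ is bounded by Lemma \ref{loc}(a).

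Apply \eqref{dec} to $w=\bu-\cL Q_r^+\bu$, whose residual is controlled by Lemma \ref{lift} and $\cR_r(\bu)\lesssim\tau^{1/4}\cF(r)$. Since $Q^+_{\theta r}w=Q_{\theta r}^+\bu-Q_r^+\bu$, \eqref{incr} gives \eqref{Qstep}. Consequently $X(\theta r)\le\|w\|_{\theta r}+N(\theta)\tau^{1/2}X(r)$. We get \eqref{X} by choosing first $\theta$ and then $\tau_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first bound the energy $\|\bu\|_r$ for $r\ge R$, and then pass to pointwise bounds. Testing \eqref{sys} with $\psi S$ gives the balance of forces
\begin{equation}\label{bal}
F_r(S)=\bff(\psi S)-\la\bu,\psi S\ra_{\Omega\setminus\cC_r}.
\end{equation}
As $\bff=0$ in $\cC_\rho$, and $\sigma_\alpha\le-1/2$ for stiff monomials, \eqref{cost} yields
\begin{equation}\label{Y}
\cF(r)\lesssim Y(r):=r^{1/2}+\sum_{r\le s\le1}(r/s)^{1/2}\|\bu\|_{\cA_s}.
\end{equation}
Let $\sigma_*=\min_\alpha|\sigma_\alpha|$. It equals $0$ for odd $d<4m$, $1/2$ for even $d<4m$, and $(d+1)/2-2m$ for $d\ge4m$.

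\begin{prop}\label{noncrit}
Suppose that $\sigma_*>0$, and let $H(r)=\|\bu\|_r+\cF(r)$. Then
$$H(s)\le N_0(s/r)^{\sigma_*}H(r),\qquad R\le s\le r\le\rho.$$
In particular, $\|\bu\|_r\lesssim r^{\sigma_*}$ for $R\le r\le1$.
\end{prop}

\begin{proof}
By \eqref{cost}, $H$ grows by at most a constant factor when the radius is halved. Also $\cQ_{i+1}^-\subset\cQ_i^-$. Thus it suffices to work in one range, at radii $s_j=\theta^js_0$ with $\tau_j=\tau(s_j)\le\tau_0$.

Let $x_j$ and $b_j$ be the values of $X$ and $|Q^+\bu|$ at $s_j$, divided by $s_j^{\sigma_*}$. Let $b_j'$ be the part of $b_j$ with $\sigma_\alpha\ge\sigma_*+1$. Let $f_j$ and $f_j'$ be $s_j^{-\sigma_*}\cF(s_j)$, with the supremum restricted to monomials with $\sigma_\alpha=-1/2$ and $\sigma_\alpha\le-3/2$, respectively. These two quantities are absent unless $\sigma_*=1/2$. Set $M_j=\max_{l\le j}(x_l+b_l+f_l+f_l')$. Since $\sigma_*\le d/2-1/2$, Lemma \ref{step} gives
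$$x_{j+1}\le\theta^{1/4}x_j+N\tau_j^\vt M_j,\qquad b_{j+1}\le b_j+N\tau_j^\vt M_j,\qquad b'_{j+1}\le\theta b_j'+N\tau_j^\vt M_j.$$
Next, $F_r(S)-F_{\theta r}(S)=\la\bu,\psi S\ra_{\cC_r\setminus\cC_{\theta r}}$. We split $\bu$ into $\cL Q_r^+\bu$ and the remainder, and use \eqref{par} for the terms with $\sigma_\beta=-\sigma_\alpha=1/2$. This gives
$$f_{j+1}\le f_j+N(x_j+b_j'+\tau_jM_j),\qquad f'_{j+1}\le\theta f_j'+N(x_j+b_j).$$
Summing the first and third of these five inequalities, we obtain
$$\sum_{l\le j}(x_l+b_l')\lesssim M_0+\sum_{l<j}\tau_l^\vt M_l.$$
The other three then give the same bound for $M_j$. As $\sum\tau_l^\vt\lesssim1$, the discrete Gronwall inequality yields $M_j\lesssim M_0$. The last assertion follows from \eqref{Y}.
\end{proof}

Put $I=m-1-j_*$, and
$$(i_*,\ell)=\begin{cases}(I,\,1/\log k)&\text{if }d=4j_*+3,\\(I-1,\,1)&\text{otherwise},\end{cases}\qquad r_*=r_{i_*}.$$
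We have $i_*\ge0$ exactly when $d<4m$. In that case
\begin{equation}\label{cases}
\sigma_{i_*e_d}=0,\ -\tfrac32,\ -1,\ -\tfrac12\qquad\text{for}\qquad d-4j_*=3,\ 4,\ 5,\ 6,
\end{equation}
and if $d$ is odd, $i_*$ is the largest value of $\alpha_d$ among the critical monomials. In every range $i>i_*$, all free monomials are soft.

For a critical $x^\alpha$ with $\alpha_d=l$, let $\phi_\alpha=(1-\zeta_{R_l})\psi x^\alpha$ if $R_l>\sqrt\ep$, and $\phi_\alpha=\psi x^\alpha$ otherwise. As $t_l(R_l)=1$, we have
\begin{equation}\label{phial}
\|\phi_\alpha\|_{r_l}+\|\phi_\alpha\|_{\cA_s}\lesssim1\quad(s\ge r_l),\qquad Q_1\phi_\alpha=x^\alpha.
\end{equation}

\begin{prop}\label{crit}
Suppose that $\sigma_*=0$. Then for $R\le r\le1$,
$$\|\bu\|_r\lesssim r^\vt+\lambda^{-1}\log^{1/2}(2+r/r_*).$$
\end{prop}

\begin{proof}
Let $Z(\phi)=(c_\alpha(\phi;1))_{\sigma_\alpha=0}$, $Z=Z(\bu)$, and $\mathcal V=\{\phi\in H^m_0(\Omega):Z(\phi)=0\}$.

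{\bf Step 1}. Using only test functions in $\mathcal V$, we show that
\begin{equation}\label{hf}
\|\bu\|_r\lesssim r^\vt+|Z|\log^{1/2}(2r/r_*),\qquad r_*\le r\le1.
\end{equation}
Let $r_*\le r\le\rho$ lie in range $i$, and put
$$S=Q_r^-\bu,\qquad V=\psi Q_r^+\bu+\sum_{x^\alpha\in\cQ_i^0}c_\alpha(r)\phi_\alpha,\qquad z=\bu-P_r^-\bu-\psi S-V.$$
With $\zeta=\zeta_{r/2}$, the identity $\la\bu,\zeta z\ra=0$ reads
$$\int\zeta aAD^m\bu\cdot D^m\bu=\int aAD^m\bu\cdot\big(\zeta D^m(\psi S)+\zeta D^mV-[D^m,\zeta]z\big).$$
The first term on the right is $F_r(S)+O(\|\bu\|_{\cA_r}|S|_r)$, and $|S|_r\lesssim\|\bu\|_{\cA_r}$ by \eqref{split}.

The commutator is supported in $\cA_r$, and its weighted $L_2$ norm is $O(\|\bu\|_{\cA_r})$. In $D_-$ and in $G$, this follows from Poincar\'e's inequality, \eqref{trace}, and \eqref{split}. In $D_+$, $z$ is the sum of $\bu-P_r^+\bu$, the locked part of $Q_r\bu$, and terms $c_\alpha(r)\zeta_{R_{\alpha_d}}x^\alpha$. The latter vanish on $\cA_r$ unless $t_{\alpha_d}(r)\approx1$, so \eqref{split} applies to them too.

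For $x^\alpha\in\cQ_i^0$, \eqref{incr} gives $|c_\alpha(r)|\lesssim|Z|+t_{\alpha_d}(r)Y(r)$. Since $t_l(r)^2\log(2r/r_l)\lesssim1$, we deduce from \eqref{cost} and \eqref{phial} that $\|V\|_r\lesssim Y(r)+|Z|\log^{1/2}(2r/r_*)$. The test functions for \eqref{Y} also belong to $\mathcal V$. Altogether,
$$\|\bu\|_r^2\lesssim Y(r)^2+|Z|^2\log(2r/r_*),$$
which is trivial for $r\ge\rho$.

Fix a dyadic $r'\ge r_*$, and let $\Sigma=\sum_{r'\le r\le1}r^{-2\vt}\|\bu\|_r^2$. By Cauchy--Schwarz, with constants independent of $\vt\le1/8$,
$$\sum_{r\ge r'}r^{-2\vt}Y(r)^2\le N+N\sum_{s\ge r'}s^{-2\vt}\big(\|\bu\|_s^2-\|\bu\|_{s/4}^2\big)\le N+N(1-4^{-2\vt})\Sigma.$$
For small $\vt$ the last term can be absorbed. Thus $\Sigma\lesssim1+|Z|^2(r')^{-2\vt}\log(2r'/r_*)$, which proves \eqref{hf}.

{\bf Step 2}. It remains to show that $|Z|\lesssim1/\lambda$. Let $\bu^0\in\mathcal V$ solve \eqref{sys} for test functions in $\mathcal V$. By Step 1, $\|\bu^0\|_r\lesssim r^\vt$ for $r\ge r_*$. Hence \eqref{phial} gives $|\bff(\be\phi_\alpha)-\la\bu^0,\be\phi_\alpha\ra|\lesssim1$ for unit vectors $\be$.

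The function $w=\bu-\bu^0$ satisfies $\la w,\phi\ra=0$ for $\phi\in\mathcal V$, and $Z(w)=Z$. Therefore
$$\nu\|w\|^2\le\la w,w\ra=\sum_{\sigma_\alpha=0}\la w,c_\alpha(1)\phi_\alpha\ra\lesssim|Z|.$$
On the other hand, for $s$ in range $0$, \eqref{split} and \eqref{incr} give $|Z|\lesssim\|w\|_{\cA_s}+t_0(s)\|w\|$. The number of dyadic radii in this range is comparable to $\lambda$. Summing the squares, we get $\lambda|Z|^2\lesssim\|w\|^2\lesssim|Z|$.
\end{proof}

The two propositions imply
\begin{equation}\label{Lam}
\sup_{r'\le r\le1}r^{-(d+1)/2}\|\bu\|_r\lesssim\Lambda(r'^2)\qquad\text{for }r'=R\text{ and for }r'=r_*.
\end{equation}

We turn to the cascade. Define a continuous function $W$ by
$$W(r)=\ell r^I\quad(r\ge R_I\text{ if }I<m,\ \text{all }r\text{ if }I=m),$$
$$W(r)=W(R_{i-1})(r/R_{i-1})^i\quad(R_i\le r\le R_{i-1},\ I<i<m).$$
If $I<m$, then $W(1/k)=\ell k^{1-m}\prod_{i=I}^{m-2}R_i^{-1}$. In all cases,
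\begin{equation}\label{WK}
k^{m+1}W(1/k)=K(k).
\end{equation}
Set
$$E(r)=\frac{\omega(r)\|\bu\|_r}{W(r)},\qquad U(r)=E(r)+\frac1{W(r)}\sum_\alpha|c_\alpha(r)|r^{|\alpha|}.$$

\begin{prop}\label{casc}
For $R\le r\le R_{i_*}$ we have $U(r)\lesssim1$. In each range $i>i_*$,
\begin{equation}\label{ref}
E(r)\le N(r/R_{i-1})^{3/4}E(R_{i-1})+Nt_i(r).
\end{equation}
If $R_{i-1}\le\rho$, the first constant in \eqref{ref} is independent of $\rho$.
\end{prop}

\begin{proof}
We may assume that $\sqrt\ep\le R_{i_*}$, and we begin with $r=R_{i_*}$. If $i_*=-1$, then $U(1)\lesssim1$ by Poincar\'e's inequality in $\Omega$. Let $i_*\ge0$. Then $\lambda\approx\log k$ and $\omega(r)=r^{i_*-\sigma_{i_*e_d}}$. In each of the four cases in \eqref{cases}, Proposition \ref{noncrit} or \ref{crit} gives $E(r)\lesssim1$. The coefficients with $\alpha_d\le i_*$ are then controlled by \eqref{split}. If $\alpha_d>i_*$, then $|\alpha|-m+d/2\ge1$, and \eqref{incr} gives
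$$|c_\alpha(r)|r^{|\alpha|}\lesssim r^{i_*+1}+\omega(r)\sum_{s\ge r}(r/s)\|\bu\|_s\lesssim W(r),$$
again by those propositions. Hence $U(R_{i_*})\lesssim1$.

Now suppose that $i>i_*$ and $U(R_{i-1})\lesssim1$. Both $E$ and $U$ grow by at most a constant factor when the radius is halved. So we need only consider radii $s_j=\theta^js_0\le\rho$ in range $i$ with $\tau\le\tau_0$. Let $x_j$ and $b_j$ be the values of $X$ and $[Q^+\bu]$ at $s_j$, divided by $W/\omega$. In this range $W/\omega$ is a multiple of $r^{i-m+d/2}$, and $i-m+d/2\le d/2-1$. Moreover, $\cF=0$ and $|Q|_r\le t_i(r)[Q]_r$ on $\cQ_i^+$. Lemma \ref{step} gives
$$x_{j+1}\le\theta^{3/4}x_j+Nt_i(s_j)b_j,\qquad b_{j+1}\le b_j+Nx_j.$$
Since $\sum t_i(s_j)\lesssim1$, both sequences are bounded, and \eqref{split} gives $U\lesssim1$. The first inequality then yields $x_j\le\theta^{3j/4}x_0+Nt_i(s_j)$. This proves \eqref{ref}, because $E(s_j)\approx x_j+\omega|Q^+\bu|/W$.
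\end{proof}

\begin{prop}\label{ptw}
If $M\ge1$ and $\|\bu\|_r\le Mr^{(d+1)/2}$ for $R\le r\le1$, then $|D^m\bu|\lesssim M$ in $\cC_{\rho/2}$.
\end{prop}

\begin{proof}
By Lemma \ref{loc}(b), it suffices to consider points $x=(y',x_d)$ in a small fixed neighborhood of the origin. In this proof all cylinders are centered at $y'$, and $\delta,\mu$ are evaluated at $y'$. With $L_0$ from Lemma \ref{loc}(c), let $s_*=\min\{k\delta,\mu/L_0\}$. We may assume that $s_*\ge L_0\delta$.

{\bf Step 1}. We claim that
\begin{equation}\label{off}
\|\bu\|_s\lesssim Ms^{d/2}(s+1/k)^{1/2},\qquad s_*\le s\le\rho/2.
\end{equation}
This follows from the hypothesis if $\mu\ge1/k$, since then $s_*\approx\mu\gtrsim R$. It also follows if $s\ge1/k>\mu$. It remains to prove $\|\bu\|_s\lesssim(ks)^{d/2}\|\bu\|_{1/k}$ for $k\delta\lesssim s\le1/k$. Here we use range $m$, where $\tau=k\delta/s+ks$.

Let $\mathcal H$ be the space of $m$-solutions $H=(H_+,H_-)$ that are homogeneous polynomials of degree $m$ in $(x'-y',x_d)$ on each side. For $H\in\mathcal H$, the difference $H_+-H_-$ is a multiple of $x_d^m$. Put $V_H=H_-+\psi(H_+-H_-)$. Then $|D^mV_H|\lesssim|H|$. The tensors $aAD^mV_H$ and $kA_\pm D^mH_\pm$ differ only where $|x_d|\lesssim\bar\delta$. Therefore
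$$\|V_H\|_s\approx k^{1/2}s^{d/2}|H|,\qquad\cR_s(V_H)\lesssim k(s^{d-1}\bar\delta)^{1/2}|H|\approx\tau^{1/2}\|V_H\|_s.$$

There are $\theta$ and $\tau_0$ such that, for $\tau\le\tau_0$ and any $w$, some $H\in\mathcal H$ satisfies
$$\|V_H\|_s\lesssim\|w\|_s,\qquad\|w-V_H\|_{\theta s}\le\theta^{(d+1)/2}\|w\|_s+N\cR_s(w).$$
To see this, argue by contradiction as for \eqref{dec}. Let $v$ be the limit in Lemma \ref{comp}. By Lemma \ref{loc}(a) and scaling, the Taylor terms of degree $m$ of $v_\pm$ form an element $H\in\mathcal H$, and $\|D^m(v-H)\|_{L_2(\cC_{2\theta})}\lesssim\theta^{d/2+1}$. Now apply \eqref{encon} to $w-V_H$, with $H$ suitably rescaled.

Iterating from $H_0=0$, we obtain $H_j\in\mathcal H$ such that the numbers $x_j=k^{-1/2}s_j^{-d/2}\|\bu-V_{H_j}\|_{s_j}$ satisfy
$$x_{j+1}\le\theta^{1/2}x_j+N\tau_j^{1/2}|H_j|,\qquad|H_{j+1}|\le|H_j|+Nx_j.$$
As $\sum\tau_j^{1/2}\lesssim1$, we get $x_j+|H_j|\lesssim x_0$. The radii with $\tau>\tau_0$ cost only a constant factor, and \eqref{off} follows.

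{\bf Step 2}. Since $s_*(s_*+1/k)\lesssim\delta$, Lemma \ref{loc}(c) and \eqref{off} give
$$\sup_{|x'-y'|<s_*/4}\int_{-s_*/4}^{s_*/4}a|D^m\bu|^2\,dx_d\lesssim M^2\delta.$$
If $|x_d|\le s_*/8$, apply Lemma \ref{loc}(b) on a ball of radius comparable to $\delta+|x_d|$. The mean of $a|D^m\bu|^2$ on this ball is $O(M^2)$. If $|x_d|>s_*/8$, the point lies in an inclusion. The interior estimate on a ball of radius comparable to $|x_d|$, together with \eqref{off}, gives $k|D^m\bu(x)|^2\lesssim M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{Lam} and Proposition \ref{ptw}, $\cM\lesssim\Lambda(R^2)\lesssim\Lambda(\ep)$.

The function $M(r)=r^{-(d+1)/2}W(r)/\omega(r)=k^{1/2}r^{-m-1/2}W(r)$ is decreasing, and $M(1/k)=K(k)$ by \eqref{WK}. For $R\le r\le R_{i_*}$, Proposition \ref{casc} gives $r^{-(d+1)/2}\|\bu\|_r\lesssim M(r)\le K(k)$. If $i_*\ge0$, then for $r\ge r_*$ we use \eqref{Lam} and \eqref{cases}:
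$$r^{-(d+1)/2}\|\bu\|_r\lesssim\Lambda(R_{i_*}^2)\lesssim\ell R_{i_*}^{I+i_*-2m}=M(R_{i_*})\le K(k).$$
Proposition \ref{ptw} now yields $\cM\lesssim K(k)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Fix a unit vector $\be\in\bR^n$. We shall use the loads
\begin{equation}\label{load}
\bff(\phi)=\be\cdot c_\alpha(\phi;1),
\end{equation}
which are bounded in $H^{-m}$ and vanish in $\cC_{1/2}$. Below, $L$ is a large constant, chosen before $k$ and $\ep$.

\begin{proof}[Proof of (i) and (ii)]
{\bf Case 1}: $d\ge3$. Choose $\alpha$ with $\sigma_\alpha=\sigma_*$ and with $i=\alpha_d$ as large as possible, and use \eqref{load}. If $\sigma_*>0$, put $\ell_*=1$ and $\phi=\be\psi x^\alpha$. If $\sigma_*=0$, put $\ell_*=1/\lambda$ and $\phi=\be\phi_\alpha$. In both cases $1=\la\bu,\phi\ra\lesssim\ell_*^{-1/2}\|\bu\|$. Hence
\begin{equation}\label{c1}
\be\cdot c_\alpha(1)=\la\bu,\bu\ra\gtrsim\ell_*.
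\end{equation}
Propositions \ref{noncrit} and \ref{crit} give
\begin{equation}\label{small}
t_i(s)s^{-\sigma_\alpha}\|\bu\|_s\lesssim\ell_*(r_i/s)^{1/4},\qquad r_i\le s\le1.
\end{equation}
Take $r=Lr_i$. By \eqref{incr}, $|c_\alpha(r)|\gtrsim\ell_*$. By \eqref{spring} and \eqref{small}, $\|\bu\|_{G\cap\cC_r}\gtrsim\ell_*r^{\sigma_*}$. Since $|G\cap\cC_r|\lesssim r^{d+1}$, we conclude that $\cM\gtrsim\Lambda(r_i^2)$.

If $k\ge\ep^{1/2-m}$, then $r_i=\sqrt\ep$, which proves (i). If $d\le4$ or $m=1$, then $i=m-1$ and $K(k)\approx\Lambda(k^{-2})$, which proves (ii).

{\bf Case 2}: $d=2$. We show that $\cM\gtrsim1/R$, which gives both statements. Use \eqref{load} with $\alpha=(m-1)e_d$, so that $\sigma_\alpha=-1/2$. By \eqref{spring} at the radius $R$, \eqref{incr}, and Cauchy--Schwarz,
$$|\bff(\phi)|\lesssim\big(R^{1/2}+(\lambda/k)^{1/2}\big)\|\phi\|,\qquad\text{hence}\qquad\|\bu\|\lesssim R^{1/2}+(\lambda/k)^{1/2}.$$
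Write $F_r=F_r(\be x^\alpha)$. By \eqref{bal}, $|F_r-1|\lesssim r^{-1/2}\|\bu\|$. If $R\ge\lambda/k$, this gives $F_{LR}\ge1/2$.

If $R<\lambda/k$, start from $s_0=\lambda^2R$, where $|F_{s_0}-1|+s_0^{-1/2}\|\bu\|_{s_0}\lesssim\lambda^{-1/2}$. The interval $[R,s_0]$ lies in range $m-1$, and there $\tau\le R/r+\lambda^3k^{-2/3}$. Since there are no soft monomials, $X(r)=\|\bu\|_r$. By \eqref{X} and Proposition \ref{noncrit}, the numbers $x_j=s_j^{-1/2}\|\bu\|_{s_j}$ satisfy $x_{j+1}\le\theta^{1/4}x_j+N\tau_j^\vt$. Therefore
$$\sum_{s_j\ge LR}|F_{s_{j+1}}-F_{s_j}|\lesssim\sum_{s_j\ge LR}x_j\lesssim L^{-\vt}+o(1)\qquad(R\to0).$$

In both cases $F_r\ge1/2$ for some $r\approx LR$. But $|F_r|\lesssim\|D^m\bu\|_{L_\infty(G\cap\cC_r)}\int_{G\cap\cC_r}\delta^{-1}$, and the integral equals $2r$.
\end{proof}

\begin{proof}[Proof of (iii)]
By (ii), we may assume that $d\ge5$ and $m\ge2$. Then $I\le m-1$. Since $\ep\le k^{-2}$, we have $r_i=R_i$ for all $i$. The symbol $o(1)$ refers to $k\to\infty$.

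{\bf Step 1}. \emph{The leading jump in each range.} In every range $i\ge I$ we have $E\lesssim\tau^{1/4}$. This follows from \eqref{ref} if $i>i_*$. If $i=i_*$, that is, $d=4j_*+3$ and $i=I$, then \eqref{small} gives
\begin{equation}\label{Ecrit}
E(s)\lesssim(R_I/s)^{1/4},\qquad R_I\le s\le1.
\end{equation}
Let $\beta_i$ be the value of $c_{ie_d}(r)r^i/W(r)$ at $r=\sqrt{R_iR_{i-1}}$. By \eqref{incr}, this quotient differs from $\beta_i$ by $O(\tau^{1/4})$ throughout range $i$. For free monomials with $|\alpha|>i$, apply \eqref{incr} between $r$ and $R_{i-1}$, or between $r$ and $1$ if $i=i_*$. It gives
$$\frac{|c_\alpha(r)|r^{|\alpha|}}{W(r)}\lesssim\frac r{R_{i-1}}+r\lambda+\sum_s\frac rsE(s)\lesssim\tau^{1/4}+r\lambda.$$
Together with \eqref{jump}, we obtain in range $i$
\begin{equation}\label{asym}
\Big(\fint_{B_r'}\Big|\frac{r^iJ_i\bu}{W(r)}-\beta_i\Big|^2+\sum_{l>i}\fint_{B_r'}\Big|\frac{r^lJ_l\bu}{W(r)}\Big|^2\Big)^{1/2}\lesssim\tau^{1/4}+r\lambda.
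\end{equation}
Also $|\beta_i|\lesssim1$ and $U(r)\lesssim1+r\lambda$. For $\beta_I$ with $d=4j_*+3$, this uses $|Z|\lesssim1/\lambda$ and \eqref{Ecrit}.

Suppose that $|\beta_{m-1}|\gtrsim1$. Use \eqref{asym} with $i=m-1$ and $r=L/k$. As $|J_{m-1}\bu|\lesssim r^2\|D^m\bu\|_{L_\infty(G\cap\cC_r)}$ on $B_r'$, \eqref{WK} gives $\cM\gtrsim K(k)$. So it suffices to find a load for which $|\beta_{m-1}|\gtrsim1$.

{\bf Step 2}. \emph{There is a load with $|\beta_I|\gtrsim1$.} Let $\alpha=Ie_d$. By \eqref{incr},
\begin{equation}\label{betaI}
|\beta_I-c_\alpha(1)/\ell|\le N_0\sum_{s\ge\sqrt{R_IR_{I-1}}}E(s).
\end{equation}
If $d=4j_*+3$, use \eqref{load}. The claim follows from \eqref{c1} and \eqref{Ecrit}.

Otherwise $\ell=1$ and $\sigma_\alpha\ge1/2$. Put $V=\be\psi x^\alpha$ and $\bff(\phi)=\la V,\phi\ra_{\Omega\setminus\cC_\rho}$. This load vanishes in $\cC_\rho$. It is bounded in $H^{-m}$, because $D^mV=0$ in the inclusions. The energy estimate gives
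$$\|\bu-V\|\le N_0\|V\|_\rho\le N_0\rho^{\sigma_\alpha},\qquad\text{so}\qquad|c_\alpha(1)-\be|\le N_0\rho^{1/2}.$$
If $i_*=-1$, then $E(1)=o(1)$, and the sum in \eqref{betaI} is $o(1)$ by \eqref{ref}.

If $i_*\ge0$, then $E(s)=t_{i_*}(s)s^{-1-\sigma_{i_*e_d}}\|\bu\|_s$ for $s\ge R_{i_*}$. For $d=4j_*+4$ or $4j_*+5$, Propositions \ref{noncrit} and \ref{crit} show that $\sum_{s\ge R_{i_*}}E(s)=o(1)$. For $d=4j_*+6$ we have $\sigma_\alpha=3/2$, and \eqref{bal} reads $F_\rho(S)=\la V-\bu,\psi S\ra_{\Omega\setminus\cC_\rho}$. Thus $H(\rho)\le N_0\rho^{3/2}$. Proposition \ref{noncrit} gives $\|\bu\|_s\le N_0\rho s^{1/2}$ for $s\le\rho$, so that $\sum_{s\ge R_{i_*}}E(s)\le N_0\rho+o(1)$. In all three cases, \eqref{ref} bounds the rest of the sum in \eqref{betaI} by $N_0E(R_{i_*})+o(1)$.

Hence $|\beta_I|\ge1/2$ if $\rho$ is small and $k$ is large. If $d\le6$, then $I=m-1$ and the proof is finished.

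{\bf Step 3}. \emph{The choice of the equation.} From now on $n=1$, the inclusions are balls, and $A_0$ is given by the quadratic form $|\nabla^mu|^2$. Let $A_-=\Gamma A_0$. Let $A_+$ be the symmetric tensor of the form
$$|\nabla^mu|^2+\sum_{l=0}^{m-2}\eta_l\Big(|\nabla_{x'}^{m-1-l}D_d^{l+1}u|^2-\nabla_{x'}^{m-2-l}\Delta_{x'}D_d^lu\cdot\nabla_{x'}^{m-2-l}D_d^{l+2}u\Big),$$
where the $\eta_l$ are small.

Take the Fourier transform in $x'$ at a frequency of length one. Let $\mathsf K_\pm$ be the positive definite matrices of the minimal energies on the two half-lines, as quadratic forms in the data $(u^{(l)}(0))_{0\le l<m}$. They do not depend on the direction of the frequency. The term multiplying $\eta_l$ becomes $(u^{(l)}u^{(l+1)})'$. Its only effect is thus to add $-\eta_l/2$ to the entries $(l,l+1)$ and $(l+1,l)$ of $\mathsf K_+$. The minimal energy for prescribed jumps has the matrix $\mathsf K=(\mathsf K_+^{-1}+\mathsf K_-^{-1})^{-1}$. A superscript $(i)$ will denote the principal submatrix with indices at least $i$. We want
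\begin{equation}\label{nondeg}
\big[(\mathsf K^{(i)})^{-1}\big]_{i,i+1}\ne0,\qquad0\le i\le m-2.
\end{equation}
Consider the minor of $\mathsf K_+^{(i)}$ obtained by deleting row $i$ and column $i+1$. It does not depend on $\eta_l$ for $l<i$. It is affine in $\eta_i$, with slope $-\frac12\det\mathsf K_+^{(i+2)}\ne0$. Choosing $\eta_{m-2},\dots,\eta_0$ successively, we make all these minors nonzero. Since $\mathsf K\to\mathsf K_+$ as $\Gamma\to\infty$, \eqref{nondeg} holds for a large fixed $\Gamma$.

{\bf Step 4}. \emph{The limit problem at the radius $R_i$.} Let $I\le i\le m-2$ and $|\beta_i|\gtrsim1$. We shall prove that $|\beta_{i+1}|\gtrsim1$. Take any sequence $k\to\infty$ along which $\beta_i\to b\ne0$ and $\beta_{i+1}\to b_1$. It suffices to show that $b_1\ne0$. Set
$$p=d-1,\qquad q=2(m-i)-1.$$
Then $q\ge3$, and $p\ge2q$ because $d\ge4j_*+3$.

By Step 1 and \eqref{jump}, a subsequence of $(\bu-P^-_{R_i}\bu)(R_ix)/W(R_i)$ converges weakly in $H^m_{\rm loc}$, on each side, to an $i$-admissible $v$. The $H^m$ norms of $v$ on large cylinders grow polynomially. Put $\varphi=[D_d^iv]/i!$ and $\varphi_1=[D_d^{i+1}v]/(i+1)!$. We use \eqref{asym} in the ranges $i$ and $i+1$, together with $U\lesssim1$ and \eqref{jump} in the latter. This gives
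\begin{equation}\label{ends}
\begin{aligned}
&\fint_{B_s'}|\varphi-b|^2+|\varphi_1|^2\to0&&\text{as }s\to\infty,\\
&\fint_{B_s'}|\varphi|^2=O(s^2),\quad\fint_{B_s'}|\varphi_1-b_1|^2\to0&&\text{as }s\to0.
\end{aligned}
\end{equation}
For some $c_0>0$, we claim that
\begin{equation}\label{lim}
B(v,\chi)+\int_{\bR^p}F\,\frac{[D_d^i\chi]}{i!}\,dx'=0,\qquad F=c_0|x'|^{-2q}\varphi,
\end{equation}
for all $i$-admissible $\chi$ that are smooth on each side and rapidly decreasing. Note that $F$ is locally integrable by \eqref{ends}.

First let $\chi$ have compact support, with $g=[D_d^i\chi]/i!$ vanishing near the origin. Write $\chi_+-\chi_-=gx_d^i\chi_0(x_d)+x_d^{i+1}\chi_1$, where $\chi_0$ is a cut-off equal to one near zero. Rescale to the radius $R_i$. We lift the last term by multiplying it by $\psi$. As $t_{i+1}(R_i)=R_i$, this lift and $\chi_-$ contribute nothing from the gap in the limit.

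We lift $gx_d^i$ by the construction \eqref{mom}, with $q_i=g$ and $q_l=0$ for $l>i$. The corrections $p_lx_d^l$, and the terms with $x'$-derivatives in the gap, are of relative size $O(R_i)$. Since $A_0$ is diagonal, what remains of the integral over the gap is \eqref{pair} with $\phi=\bu$. Here $\pi(x',\cdot)$ is a multiple of the Legendre polynomial of degree $m-1-i$ on $[h_-,h_+]$. Hence $\pi_i=c\,\delta^{-q}g$ with $c=c(m,i)>0$. The terms with $l>i$ are again of relative size $O(R_i)$. We have $kR_i^q=1$, and $R_i^{-2}\delta(R_ix')$ tends to a positive multiple of $|x'|^2$. This gives \eqref{lim} for such $\chi$.

To remove the restriction at the origin, subtract $\zeta_\theta gx_d^i$ from $\chi_+$. Its $m$th derivatives have $L_2$ norm $O(\theta^{i-m+d/2})$, which tends to zero. The restriction on the support is removed by the polynomial growth of $v$.

{\bf Step 5}. \emph{Solution of the limit problem.} Let $\cI_s$ be the Riesz potential on $\bR^p$ with symbol $|\xi|^{-s}$. Take $\phi$ with $\hat\phi\in C_0^\infty(\bR^p\setminus\{0\})$ and $l\in\{i,i+1\}$. The Fourier transform in $x'$ produces a rapidly decreasing $i$-admissible $\chi$ such that $B(\chi',\chi)=\int\phi[D_d^l\chi']$ for all $i$-admissible $\chi'$ of polynomial growth. By homogeneity,
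$$[D_d^i\chi]=\big[(\mathsf K^{(i)})^{-1}\big]_{i,l}\,\cI_{q+i-l}\phi.$$
We take $\chi'=v$ and use \eqref{lim}. It follows that $\varphi+c_1\cI_qF$ and $\varphi_1+c_2\cI_{q-1}F$ are polynomials, where $c_1>0$, and $c_2\ne0$ by \eqref{nondeg}. By \eqref{ends}, both potentials converge absolutely almost everywhere, and their means over large balls tend to zero. Thus
\begin{equation}\label{inteq}
\varphi=b-c_1\cI_qF,\qquad\varphi_1=-c_2\cI_{q-1}F.
\end{equation}

The Kelvin transform $\Psi(y)=|y|^{q-p}\varphi(y/|y|^2)$ turns the first equation into
$$\Psi=b|y|^{q-p}-c\,\cI_q\Psi,\qquad c=c_0c_1>0.$$
By \eqref{ends}, the mean of $|\Psi|$ over $\{s<|y|<2s\}$ is $O(\min\{s^{q-p},s^{q-p-1}\})$. So all terms are well defined, and away from $\xi=0$,
$$\hat\Psi(\xi)=\frac{b'}{c+|\xi|^q},\qquad b'\ne0.$$
The inverse Fourier transform of the right-hand side is $O(\min\{|y|^{q-p},|y|^{-p-q}\})$. It differs from $\Psi$ by a polynomial, which must vanish by the decay at infinity.

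In particular, $F(x')=c_0|y|^{p+q}\Psi(y)$, with $y=x'/|x'|^2$, is bounded near the origin. So $\varphi_1$ is continuous there. By \eqref{ends} and \eqref{inteq}, $b_1=\varphi_1(0)$ is a nonzero multiple of
$$\int_{\bR^p}|x'|^{q-1-p}F\,dx'=c_0\int_{\bR^p}|y|\Psi(y)\,dy=c_0c_p\int_{\bR^p}\frac{\hat\Psi(0)-\hat\Psi(\xi)}{|\xi|^{p+1}}\,d\xi.$$
Here we used $|y|=c_p\int(1-\cos y\cdot\xi)|\xi|^{-p-1}d\xi$ with $c_p>0$, and Fubini's theorem, which applies since $q>1$. The last integrand has the sign of $b'$ for all $\xi\ne0$. Therefore $b_1\ne0$.

By induction from Step 2, $|\beta_{m-1}|\gtrsim1$, and Step 1 completes the proof.
\end{proof}

\appendix
\section{}

This appendix contains the local estimates used above. Their constants do not depend on $k$.

\begin{lemma}\label{loc}
\begin{enumerate}[(a)]
\item An $i$-solution $v$ in $\cC_{1/2}$ is smooth up to $\{x_d=0\}$ from each side. Its derivatives in $\cC_{1/4}$ are bounded by a constant times $\|v_+\|_{H^m}+\|v_-\|_{H^m}$.
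\item Let $B_s(x)\subset\cC_\rho$ with $s$ small. Suppose that the ball lies in one phase, or that it is centered on the boundary of one inclusion and does not meet the other. Then
$$\sup_{B_{s/2}(x)}|D^m\bu|^2\lesssim\fint_{B_s(x)}a|D^m\bu|^2.$$
\item There is $L_0$, depending only on the geometry, such that if $\cC_s(y')\subset\cC_\rho$ and $L_0\delta(y')\le s\le\mu(y')/L_0$, then
$$\sup_{|x'-y'|<s/4}\int_{-s/4}^{s/4}a|D^m\bu|^2\,dx_d\lesssim s^{1-d}\|\bu\|^2_{\cC_s(y')}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts rest on one observation. Suppose that $w$ satisfies, in a unit cylinder,
$$\sum_{|\alpha|,|\beta|\le m}\int a(z_d)\tilde A^{\alpha\beta}D^\beta w\cdot D^\alpha\phi=\sum_{|\alpha|\le m}\int g_\alpha\cdot D^\alpha\phi.$$
Assume that $a\ge1$, that the principal part of $\tilde A$ satisfies \eqref{ell}, and that all $z'$-derivatives of $\tilde A$ are bounded. Let $\Delta_h$ be a difference quotient in $z'$, and test with $\Delta_{-h}(\zeta^{2m}\Delta_hw)$. The weight $a$ commutes with $\Delta_h$, and the derivatives of $\Delta_hw$ of order less than $m$ are controlled by those of $w$ of order at most $m$. By Young's inequality and induction on $l$, on any smaller cylinder,
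\begin{equation}\label{tang}
\sum_{|\beta|\le m}\|a^{1/2}D_{z'}^lD^\beta w\|_{L_2}\le N(l)\Big(\sum_{|\beta|\le m}\|a^{1/2}D^\beta w\|_{L_2}+\sum_{l'\le l,\,\alpha}\|D_{z'}^{l'}g_\alpha\|_{L_2}\Big).
\end{equation}

The same test functions are $i$-admissible in (a). Hence the traces of $D^\beta v_\pm$, $|\beta|<m$, are smooth with the corresponding bounds. The boundary estimates for the Dirichlet problem for strongly elliptic systems \cite{adn}, applied on each side, prove (a).

In (b) only the case of an interface needs proof. Subtract from $\bu$ a polynomial of degree less than $m$ fitted on the side of the inclusion. Poincar\'e's inequality then bounds all the weighted norms on the right of \eqref{tang}. After flattening and rescaling, we conclude as in (a), since the factor $a$ drops out of the equation within each phase.

For (c), let $\delta_0=\delta(y')$ and $E_0=\|\bu\|_{\cC_s(y')}$. On $B_s'(y')$ we have $\delta/\delta_0=1+O(1/L_0)$ and $|D^lh_\pm|\lesssim\delta_0s^{-l}$. Hence
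$$z'=\frac{x'-y'}s,\qquad z_d=\frac{\delta_0(x_d-h_-(x'))}{s\,\delta(x')}$$
is a uniformly smooth change of variables at scale $s$, and it flattens both interfaces.

Form $P_s^\pm\bu$ and $q_l$ with center $y'$. Let $Q$ be the sum of the terms $q_lx_d^l$ for which $k^{-1/2}s^{m-l-1/2}\le\delta_0^{m-l-1/2}$. By \eqref{jump}, these terms satisfy $\|q_l\|_{L_2}\lesssim\delta_0^{m-l-1/2}E_0$, and the others satisfy $\|q_l\|_{L_2}\lesssim k^{-1/2}s^{m-l-1/2}E_0$. The tensor $D^m(\psi Q)$ is supported in $G$. It is $O(\delta_0^{-1/2}s^{(1-d)/2}E_0)$, and so are all its $z'$-derivatives.

Put $w=\bu-P_s^-\bu-\psi Q$. By Poincar\'e's inequality and \eqref{trace},
$$\|a^{1/2}D^lw\|_{L_2(\cC_s(y'))}\lesssim s^{m-l}E_0,\qquad l\le m.$$
Moreover, $\la w,\phi\ra=-\la\psi Q,\phi\ra$ for $\phi\in H^m_0(\cC_s(y'))$. Now (c) follows from \eqref{tang} and the Sobolev embedding in $z'$ for functions with values in $L_2(a\,dz_d)$.
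\end{proof}

\end{document}
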